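\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Fr}{\mathrm{Fr}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Beckmann--Black problem with few branch points]{On the Beckmann--Black problem with a bounded number of branch points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Beckmann--Black problem asks whether each Galois extension of a number field $F$ is a specialization of a regular Galois extension of $F(T)$ with the same group. We show that, once the number of branch points is bounded, the answer is negative for all but finitely many groups. Precisely, given $r$, every sufficiently large finite group $G$ is the Galois group of an extension of number fields which is a specialization of no regular Galois extension with group $G$ and at most $r$ branch points. For groups of bounded rank, and for linear groups of bounded degree outside small characteristics, we obtain an obstruction over any prescribed number field.
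\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a number field and $G$ a finite group. A Galois extension $E/F(T)$ with group $G$ in which $F$ is algebraically closed (an \emph{$F$-regular} extension) yields many Galois extensions of $F$ with group $G$ by specialization. The \emph{Beckmann--Black problem} \cite{Bec94,Bla99} asks whether all of them arise in this way as $E$ varies. See \S2.1 for the terminology.

A negative answer is expected in general, and one approaches it by ruling out larger and larger sets of regular extensions. Legrand \cite{Leg16} showed that every non-trivial regular Galois group over $F$ has one regular realization which is not \emph{parametric}, i.e., which misses some extension of $F$ with that group. He asked for groups with no parametric extension at all. After a function field version by D\`ebes \cite{Deb18}, such groups were found by K\"onig and Legrand \cite{KL18} and by K\"onig, Legrand and Neftin \cite{KLN19}. These two papers rule out all \emph{finite} sets of regular extensions for many groups. The next sets to consider, singled out in \cite[\S1.3]{KL18}, are the following, which are infinite in general.

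\begin{definition}
Given $r\geq 1$, the group $G$ satisfies $(\mathrm{BB}_r)$ over $F$ if every Galois extension of $F$ with group $G$ is a specialization of some $F$-regular Galois extension of $F(T)$ with group $G$ and at most $r$ branch points.
\end{definition}

This property does occur. An abelian group has it as soon as it has one $F$-regular realization with at most $r$ branch points \cite{Deb99}, and $S_n$ satisfies $(\mathrm{BB}_{2n-1})$ over $\Qq$ \cite{Bec94}.

\begin{question}\label{ques}
Given $r$, can infinitely many finite groups satisfy $(\mathrm{BB}_r)$ over all number fields?
\end{question}

There are natural candidates. For instance, every $S_n$ has a $\Qq$-regular realization with at most three branch points, and so do infinitely many groups $\mathrm{PSL}_2(\Ff_\ell)$ \cite{Ser92}. The difficulty is that the extensions with $r$ branch points move in families of dimension $r-3$, whose rational points are not understood, and that each prime may be a bad prime for some of them. The negative results of \cite{KL18} on these sets assume a uniform version of Faltings' theorem, and they concern the stronger requirement that many extensions of $F$ be specializations of the same $E/F(T)$. A geometric analogue, in which specialization is replaced by rational pullback over $\mathbb{C}$, is treated in \cite{DKLN21}.

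We answer Question \ref{ques} unconditionally.

\begin{theorem}\label{thm main}
Let $F$ be a number field and $r\geq 1$. There is a constant $C=C(F,r)$ with the following property. For every finite group $G$ of order larger than $C$, there exist a finite extension $F'/F$ and infinitely many linearly disjoint Galois extensions of $F'$ with group $G$, none of which is a specialization of any $F'$-regular Galois extension of $F'(T)$ with group $G$ and at most $r$ branch points.
\end{theorem}

For several large classes of groups, the obstruction already exists over $F$; see Theorem \ref{thm fixed}. For example, only finitely many solvable groups of given rank, or of given derived length, satisfy $(\mathrm{BB}_r)$ over a given number field.

Theorem \ref{thm main} falls short of a counter-example to the Beckmann--Black problem, which would require one group working for all $r$. Our obstructions are local, and local obstructions cannot achieve this (Remark \ref{rk limits}).

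The proof plays two kinds of primes against each other. At the primes dividing $|G|$, a count of wildly ramified extensions bounds the rank of $G/Z(G)$. At a small prime not dividing $|G|$, we bound the set of Frobenius eigenvalues of the specializations, uniformly over all covers with at most $r$ branch points, including those with bad reduction. This second step is the main one. It uses Lafforgue's theorem \cite{Laf02} and the work of de Jong and Gaitsgory \cite{dJ01,Gai07}. The classification of finite simple groups then joins the two steps. Reducing covers at a small prime is a familiar idea in the theory of modular towers (see, e.g., \cite{CaTa09}), and Lemma \ref{lemma count} is an elementary quantitative case of the finiteness theorems discussed in \cite{EK12}.

Notation is set up in \S2. In \S3, we derive Theorem \ref{thm main} from a local statement, which in turn follows from two propositions, one for each kind of prime. These are proved in \S4 and \S5. In \S6, we give the variant over a fixed number field.

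\section{Basics}

Throughout, $r\geq 1$ is a fixed integer, $\Gamma_K$ is the absolute Galois group of a field $K$, and homomorphisms of profinite groups are continuous. The \emph{rank} of a finite (or profinite) group is the least $m$ such that all its (closed) subgroups can be (topologically) generated by $m$ elements.

\subsection{Specializations}

Let $K$ be a field of characteristic zero and $E/K(T)$ a $K$-regular Galois extension whose group is identified with $G$. Branch points are counted in $\Pp^1(\overline K)$. Let $U\subset\Pp^1_K$ be their complement and $t_0\in U(K)$. The extension gives an epimorphism $\pi_1(U,\overline{t_0})\to G$, which is still surjective on the geometric fundamental group. Composing it with the section defined by $t_0$ gives the \emph{specialization homomorphism} $\Gamma_K\to G$, well defined up to conjugation. The fixed field of its kernel is the specialization $E_{t_0}$.

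\begin{definition}
A homomorphism $\varphi:\Gamma_K\to G$ is \emph{$r$-liftable} if it is a specialization homomorphism of a $K$-regular Galois extension of $K(T)$ with group $G$ and at most $r$ branch points.
\end{definition}

Suppose that $\varphi$ is $r$-liftable. Then $G$ is generated by $r$ elements. The restriction of $\varphi$ to $\Gamma_{K'}$ is $r$-liftable for every field extension $K'/K$. The composite of $\varphi$ with any epimorphism $G\to G'$, in particular with any automorphism of $G$, is $r$-liftable too. Hence a Galois extension $L/K$ with group $G$ is a specialization of a $K$-regular extension with group $G$ and at most $r$ branch points if and only if the epimorphisms $\Gamma_K\to G$ with kernel $\Gamma_L$ are $r$-liftable.

Groups act on torsors on the right. The monodromy $\rho$ of a torsor at a geometric point $y$ is defined by $\sigma(y)=y\cdot\rho(\sigma)$.

\subsection{Tame fundamental groups}

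Let $q$ be a power of a prime $p$ and $S\subset \Pp^1(\Ff_q)$ a set with $1\leq |S|\leq r+1$. Denote by $\pi(S)$ the tame fundamental group of $\Pp^1_{\Ff_q}\setminus S$ and by $\Delta(S)$ its geometric part. The group $\Delta(S)$ is topologically generated by at most $r$ inertia elements \cite[XIII]{SGA1}. A decomposition group of a point of $S$ is topologically generated by an inertia generator $\tau$ and a lift $\phi$ of the Frobenius of $\Ff_q$, with
\begin{equation}\label{eq tame}
\phi\tau\phi^{-1}=\tau^q .
\end{equation}
Let $\Fr(S)\subset\pi(S)$ be the compact set of all lifts of Frobenius which lie in a decomposition group of some point of $S$.

A representation of $\pi(S)$ is \emph{geometrically irreducible} if its restriction to $\Delta(S)$ is irreducible. Its \emph{twists} are its tensor products with the characters which are trivial on $\Delta(S)$. We write $\chi_\lambda$ for such a character if it takes the value $\lambda$ at Frobenius.

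\section{Proof of Theorem \ref{thm main}}

Fix a number field $F$. By a \emph{local field over $F$}, we mean a finite extension of the completion $F_v$ at a finite place $v$. The place $v$ is \emph{odd} if it does not lie over $2$.

\subsection{Statement of Theorem \ref{thm local}}

\begin{theorem}\label{thm local}
For all but finitely many finite groups $G$, there exist a local field $K$ over $F$ and a homomorphism $\Gamma_K\to G$ which is not $r$-liftable.
\end{theorem}

\begin{remark}\label{rk limits}
By a theorem of Colliot-Th\'el\`ene \cite{CT00}, if $K$ is a large field of characteristic zero (for instance a henselian one), then every homomorphism $\Gamma_K\to G$ is $s$-liftable for some $s$. Theorem \ref{thm local} says that, over local fields, the number of branch points required in that theorem tends to infinity with $|G|$. On the other hand, \cite{CT00} shows that no local argument can handle all $r$ at once.
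\end{remark}

\subsection{Proof of Theorem \ref{thm main} under Theorem \ref{thm local}}

Let $\varphi:\Gamma_K\to G$ be as in Theorem \ref{thm local}. The algebraic closure $K^h$ of $F$ in $K$ is henselian and dense in $K$, and $\Gamma_{K^h}=\Gamma_K$. By \cite{CT00}, $\varphi$ is the specialization homomorphism of a $K^h$-regular extension with group $G$ at some point $t_0$. This extension, its automorphisms and $t_0$ are defined over a number field $F'$ with $F\subset F'\subset K$. Enlarge $F'$ so that it is dense in $K$.

By Krasner's lemma, the specialization homomorphism at any $t\in \Pp^1(F')$ close enough to $t_0$ in $\Pp^1(K)$ restricts to a conjugate of $\varphi$ on $\Gamma_K$. Hilbert's irreducibility theorem is compatible with such an approximation condition \cite[Chapter 3]{Ser92}. Hence these points $t$ provide infinitely many linearly disjoint extensions of $F'$ with group $G$. The corresponding epimorphisms are not $r$-liftable, since $\varphi$ is not. \qed

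\subsection{Proof of Theorem \ref{thm local}}

\subsubsection{Wildly ramified homomorphisms}

\begin{proposition}\label{prop wild}
Let $G$ be a finite group such that every homomorphism $\Gamma_K\to G$ is $r$-liftable, for every local field $K$ over $F$. Then, for each prime $p$, every $p$-subgroup of $G/Z(G)$ is generated by $8(r+1)$ elements.
\end{proposition}

\subsubsection{Unramified homomorphisms}

Let $\Cc$ be the class of finite groups $G$ such that, for every odd place $v$ of $F$, every unramified homomorphism $\Gamma_{F_v}\to G$ is $r$-liftable. By \S2.1, this class is closed under quotients and its members are generated by $r$ elements.

\begin{proposition}\label{prop unram}
Let $m\geq1$.

\noindent {\rm(1)} If $G\in\Cc$ and $N$ is a normal subgroup of index at most $m$, then $|N/[N,N]|$ is bounded in terms of $F$, $r$ and $m$.

\noindent {\rm(2)} Only finitely many groups $G\in\Cc$ satisfy one of the following conditions:

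{\rm(a)} $G$ has rank at most $m$,

{\rm(b)} $G$ is solvable of derived length at most $m$,

{\rm(c)} $G$ embeds into $\GL_m$ of a field of characteristic $0$ or larger than $2m$.
\end{proposition}

\subsubsection{Conclusion}

Let $G$ be a group for which the conclusion of Theorem \ref{thm local} fails. Then $G$ and $G/Z(G)$ lie in $\Cc$, and Proposition \ref{prop wild} applies. Guralnick \cite{Gur89} and Lucchini \cite{Luc89} proved that a finite group whose Sylow subgroups are generated by $d$ elements is generated by $d+1$ elements. Applying this to the subgroups of $G/Z(G)$ shows that $G/Z(G)$ has rank at most $8r+9$. By part (2)(a) of Proposition \ref{prop unram}, the order of $G/Z(G)$ is bounded. By part (1), applied to $N=Z(G)$, so is the order of $G$. \qed

\section{Proof of Proposition \ref{prop wild}}

\subsection{A counting lemma}

The first step of the proof below is a crude form of the estimates of Serre and Oesterl\'e for points modulo $p^n$; see \cite{Oes82}.

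\begin{lemma}\label{lemma Kummer}
Let $K_0/\Qq_p$ be a finite extension, $Z$ a smooth irreducible affine $K_0$-variety of dimension at most $d$, and $u_1,\dots,u_m$ invertible functions on $Z$. There is a constant $C$ such that, for every finite unramified extension $K/K_0$, the image of
$$(u_1,\dots,u_m):Z(K)\to (K^*/K^{*p})^m$$
has at most $Cp^{4dD}$ elements, where $D=[K:\Qq_p]$.
\end{lemma}

\begin{proof}
Let $O$ be the ring of integers of $K$, $\varpi\in K_0$ a uniformizer, and $q=|O/\varpi|$.

First, let $X\subset\mathbb{A}^m_K$ be a closed equidimensional subvariety of dimension at most $d$ and degree $\delta$. We claim that the image of $X(K)\cap O^m$ in $(O/\varpi^j)^m$ has at most $(\delta q^d)^j$ elements. The closure of $X$ in $\Pp^m_O$ is flat over $O$, so its special fiber is equidimensional, of the same dimension and degree. This fiber thus has at most $\delta q^d$ points in $\mathbb{A}^m(\Ff_q)$. For each of them, choose a lift $a\in O^m$ and apply induction on $j$ to $\varpi^{-1}(X-a)$, which also has degree $\delta$. This proves the claim. Take $j$ with $\varpi^jO=p^3O$, which does not depend on $K$. We get
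\begin{equation}\label{eq count}
\big|\mathrm{image}\big(X(K)\cap O^m\to (O/p^3)^m\big)\big|\leq \delta^j p^{3dD}.
\end{equation}

Next, choose a smooth compactification $\overline Z\subset\Pp^N_{K_0}$ whose boundary is a strict normal crossings divisor. Cover it by finitely many open sets $\overline Z_h=\{h\neq0\}$, where the $h$ are forms, such that on each of them
$$u_i=\varepsilon_i\, x_1^{a_{i1}}\cdots x_d^{a_{id}}\qquad(1\leq i\leq m).$$
Here $a_{ij}\in\Zz$, the $\varepsilon_i$ are invertible on $\overline Z_h$, and the $x_j$ are invertible on $Z\cap\overline Z_h$. Normalize the coordinates of $z\in Z(K)$ so that their largest absolute value is $1$. By the Nullstellensatz, there is $\eta>0$, independent of $K$ and $z$, such that $|h(z)|\geq\eta$ for one of the forms $h$. Fix this $h$.

Each $\varepsilon_i^{\pm1}$ is a form divided by a power of $h$. Hence the vector $(b_i)$ of valuations of the $\varepsilon_i(z)$ lies in a finite set which does not depend on $K$. For each $h$ and each such vector, the point $(\varpi^{-b_i}\varepsilon_i(z))_i\in (O^*)^m$ lies on a fixed irreducible $K_0$-variety of dimension at most $d$. Units congruent to $1$ modulo $p^3$ are $p$-th powers. So, by \eqref{eq count}, the vector $(\varepsilon_i(z))_i$ takes at most $C'p^{3dD}$ values modulo $p$-th powers, with $C'$ independent of $K$. Finally, $(x_j(z))_j$ takes at most $|K^*/K^{*p}|^d\leq p^{d(D+2)}$ values modulo $p$-th powers.
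\end{proof}

\subsection{End of the proof}

Set $\overline G=G/Z(G)$ and $d=r+1$. For $0\leq s\leq r$, let $B_s$ be the $\Qq$-variety of pairs $(\mathbf{t},t_0)$, where $\mathbf{t}$ is a reduced effective divisor of degree $s$ on $\Pp^1$ and $t_0\notin\mathbf{t}$. Let $Y_s\to B_s$ be the Hurwitz space of pointed covers. This is the finite \'etale cover whose geometric fiber at $(\mathbf{t},t_0)$ is the set of epimorphisms $y$ from the geometric fundamental group of $(\Pp^1\setminus\mathbf{t},t_0)$ to $G$; see \cite[XIII]{SGA1} and \cite{FV91}. The disjoint union $Y$ of the $Y_s$ has dimension at most $d$, and $\overline G$ acts freely on it by $y\cdot g=g^{-1}yg$.

Suppose that $\varphi:\Gamma_K\to G$ is $r$-liftable. The geometric monodromy of a regular extension lifting it is a point $y\in Y(\overline K)$ above a $K$-point $(\mathbf{t},t_0)$. Since $\Gamma_K$ acts on this fiber through the section at $t_0$, we have
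\begin{equation}\label{eq Hurwitz}
\sigma(y)=y\cdot\varphi(\sigma)\qquad(\sigma\in\Gamma_K).
\end{equation}

Let $\overline P$ be a $p$-subgroup of $\overline G$, with Frattini subgroup $\Phi$, and write $A=\overline P/\Phi\cong(\Zz/p\Zz)^m$. We have to show that $m\leq 8d$. Choose a $p$-subgroup $P\subset G$ mapping onto $\overline P$. Let $v$ be a place above $p$, set $K_0=F_v(\mu_{2p})$, and let $K/K_0$ be unramified, with $D=[K:\Qq_p]$.

By Demushkin's theorem \cite[Chapter VII, \S5]{NSW08}, the maximal pro-$p$ quotient of $\Gamma_K$ has generators $\gamma_1,\dots,\gamma_{D+2}$ and one relation
$$\gamma_1^{p^a}[\gamma_1,\gamma_2]\cdots[\gamma_{D+1},\gamma_{D+2}]=1.$$
Killing the generators of odd index gives a free pro-$p$ quotient of rank $D/2+1$. Hence at least $p^{mD/2}$ homomorphisms $\Gamma_K\to A$ lift to $P$. By the assumption and \eqref{eq Hurwitz}, each of them is the monodromy of the $A$-torsor $Y/\Phi\to Y/\overline P$ at a $K$-point.

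By Kummer theory, $(Y/\overline P)_{K_0}$ is a finite union of locally closed smooth irreducible affine subvarieties, on each of which this torsor is given by the $p$-th roots of $m$ invertible functions. Lemma \ref{lemma Kummer} then gives $p^{mD/2}\leq Cp^{4dD}$, with $C$ independent of $K$. Letting $D$ tend to infinity, we get $m\leq 8d$. \qed

\section{Proof of Proposition \ref{prop unram}}

In \S5.1, we describe the reduction of a cover by a tree of covers over a finite field. In \S5.2, we count the representations that can occur at a vertex. In \S5.3, we propagate this information along the tree and bound the irreducible representations of the groups in $\Cc$. The group theory is done in \S5.4.

\subsection{Reduction of covers}

\begin{definition}
Let $\Pi$ be a profinite group and $h\in\Pi$. A \emph{$q$-tree for $(\Pi,h)$} consists of
\begin{itemize}
\item a tree with at most $r$ vertices and a root $w_0$,
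\item for each vertex $w$, a set $S_w\subset\Pp^1(\Ff_q)$ as in \S2.2 and a homomorphism $\rho_w:\pi(S_w)\to\Pi$,
\item for each edge $e$, an element $h_e\in\Pi$,
\end{itemize}
subject to two conditions. Call \emph{marked at $w$} the elements $h_e$, for $e$ an edge at $w$, together with $h$ if $w=w_0$. We require:

(T1) the subgroups $\rho_w(\Delta(S_w))$ together generate $\Pi$ topologically,

(T2) every element marked at $w$ lies in $\rho_w(\Fr(S_w))$.
\end{definition}

Note that each vertex has at least one marked element.

\begin{lemma}\label{lemma tree}
Let $v$ be an odd place of $F$, of residue characteristic $p$ and norm $Nv$, and set $q=(Nv)^{r!}$. Let $\Pi$ be the inverse limit of a sequence of epimorphisms between groups of $\Cc$ of order prime to $p$. Then $(\Pi,g^{r!})$ has a $q$-tree for every $g\in\Pi$.
\end{lemma}

\begin{proof}
Assume first that $\Pi=G$ is finite. We may assume $G\neq 1$. The unramified homomorphism $\Gamma_{F_v}\to G$ sending Frobenius to $g$ is the specialization homomorphism, at some $t_0$, of a regular extension $E/F_v(T)$ with $s$ branch points, where $2\leq s\leq r$. These points generate a Galois extension $K_1/F_v$ whose degree divides $r!$. Let $K$ be obtained from $K_1$ by taking the unramified extension with residue field $\Ff_q$ and then adjoining a $|G|$-th root of a uniformizer.

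Consider the stable model of $\Pp^1_{K_1}$ marked by the branch points and $t_0$, and let $\mathcal X$ be its base change to the integers of $K$. Its special fiber $X$ is a tree of at most $s-1$ copies $X_w$ of $\Pp^1_{\Ff_q}$. The set $S_w$ of nodes and marked points on $X_w$ consists of at most $s+1$ points, all rational. Let $w_0$ be the vertex to which $t_0$ reduces.

Let $\mathcal Y$ be the normalization of $\mathcal X$ in $EK$. As $p\nmid|G|$, Abhyankar's lemma shows that $\mathcal Y\to\mathcal X$ is \'etale above the generic points of $X$. Hence its special fiber $Y\to X$ is an admissible cover (see \cite[\S3]{BW17}). That is, $Y$ is a geometrically connected nodal curve with $Y/G=X$, and it is a $G$-torsor above each $X_w\setminus S_w$. Its nodes are the points above the nodes of $X$, and the two branches at a node of $Y$ lie above the two branches at the corresponding node of $X$.

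Denote by $\sigma$ the Frobenius of $\Ff_q$, acting on $Y(\overline{\Ff}_q)$. As $\mathcal Y\to\mathcal X$ is \'etale above the section $t_0$, there is a point $y_0$ above the reduction of $t_0$ with $\sigma(y_0)=y_0\cdot g^{r!}$. Let $Y_{w_0}$ be the geometric component through $y_0$. Moving away from the root, choose a geometric component $Y_w$ above each $X_w$ and a point $y_e\in Y_w\cap Y_{w'}$ for each edge $e=ww'$. Choose $h_e\in G$ with $\sigma(y_e)=y_e\cdot h_e$.

Let $\rho_w$ be the monodromy of $Y$ over $X_w\setminus S_w$ at a base point on $Y_w$. Then $H_w=\rho_w(\Delta(S_w))$ is the stabilizer of $Y_w$. If $y\in Y_w$ lies above $S_w$, the elements $\gamma\in G$ with $\sigma(y)=y\cdot\gamma$ are the images of the lifts of Frobenius in a decomposition group belonging to $y$. This gives (T2).

For (T1), let $H$ be generated by the $H_w$. Every node on $Y_w$ has the form $y_e\cdot\gamma$ with $e=ww'$ and $\gamma\in H_w$, and the other component through it is $Y_{w'}\cdot\gamma$. So the set of components $Y_w\cdot\gamma$, with $w$ any vertex and $\gamma\in H$, is closed under adjacency. By connectedness, it contains every component. Since $H$ contains the stabilizer of $Y_{w_0}$, we get $H=G$.

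Now let $\Pi=\varprojlim G_j$. Each group $\pi(S)$ is finitely generated. Hence, once the vertices are labelled by elements of $\{1,\dots,r\}$, the $q$-trees for $G_j$ and the image of $g^{r!}$ form a non-empty finite set. These sets form an inverse system, whose limit is non-empty. An element of the limit is a $q$-tree for $(\Pi,g^{r!})$, because (T2) passes to the limit by compactness of $\Fr(S_w)$.
\end{proof}

\subsection{Counting tame representations}

In \S5.2 and \S5.3, fix $n\geq1$. Given a power $q$ of $p$, a \emph{coefficient field} is a field $\Lambda$ of one of the two forms
$$\overline{\Qq}_\ell\ \ (\ell\neq p),\qquad \overline{\Ff}_\ell\ \ (\ell\neq p,\ \ell>2n).$$
The letters $c_1,c_2,\dots$ denote constants which depend only on $n$ and $r$.

We use the following lifting theorem. Let $U$ be a smooth geometrically connected curve over $\Ff_q$, and let $\ell\neq p$ be larger than $2n$. Then every geometrically irreducible representation of $\pi_1(U)$ over $\overline{\Ff}_\ell$, of dimension at most $n$, lifts to the integers of a finite extension of $\Qq_\ell$. Indeed, de Jong \cite[Theorem 3.5]{dJ01} shows, assuming his conjecture, that the deformation ring with fixed determinant is finite and flat over $\Zz_\ell$, and Gaitsgory \cite{Gai07} proves the conjecture in this range.\footnote{The paper \cite{Gai07} takes for granted the sheaf formalism and the geometric Satake equivalence with coefficients in $\Ff_\ell((t))$. We use its result as is done in, e.g., \cite{BHKT19}. It is needed only for representations in positive characteristic: in Step 1 of \S5.4.2 for non-abelian chief factors, and in case (c) of Proposition \ref{prop unram}.}

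\begin{lemma}\label{lemma count}
For every $q$, every $S$ as in \S{\rm2.2} and every coefficient field $\Lambda$, the group $\pi(S)$ has, up to twist, at most $q^{c_1}$ geometrically irreducible representations of dimension at most $n$ over $\Lambda$.
\end{lemma}

\begin{proof}
First let $\Lambda=\overline{\Qq}_\ell$, and fix a dimension $d\leq n$. Let $\mathbf A$ be the ring of ad\`eles of $k=\Ff_q(T)$ and $a$ an id\`ele of degree $1$. After twisting, we may assume that the determinant, viewed as a character of $\mathbf A^*/k^*$, is trivial on $a$. It then has finite order.

Lafforgue \cite[Th\'eor\`eme VI.9 and Corollaire VII.5]{Laf02} attaches to such a representation a cuspidal automorphic representation of $\GL_d(\mathbf A)$. This map is injective, the central character is the determinant, and the conductors agree. By tameness, the conductor is at most the divisor $\mathfrak n=n\sum_{x\in S}x$, of degree $\nu\leq n(r+1)$. By \cite{JPSS81}, the automorphic representation has a non-zero vector fixed by the principal congruence subgroup $\mathbf K(\mathfrak n)$. It therefore suffices to bound the dimension of the space of cuspidal functions on
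$$\GL_d(k)\backslash\GL_d(\mathbf A)/\mathbf K(\mathfrak n)a^{\Zz}.$$

We follow Harder's argument \cite{Har74}. The above set classifies vector bundles $\bigoplus_i\mathcal O(a_i)$ on $\Pp^1$, with $a_1\geq\dots\geq a_d=0$, equipped with a trivialization on $\mathfrak n$. Suppose that $a_i-a_{i+1}\geq\nu$ for some $i$. Let $\mathcal V_1$ be the sum of the first $i$ summands and $\mathcal V_2$ the sum of the others. The corresponding constant term of a function at this point is its average over the group of extensions $H^1(\Pp^1,\mathcal V_2^\vee\otimes\mathcal V_1(-\mathfrak n))$. This group is zero, so cuspidal functions vanish at the point. There remain at most $\nu^{d-1}$ bundles, each with at most $q^{d^2\nu}$ trivializations. As $q\geq2$, this gives the bound.

Now let $\Lambda=\overline{\Ff}_\ell$. Each representation in question lifts to characteristic zero, as a representation of $\pi_1(\Pp^1_{\Ff_q}\setminus S)$. The lift is geometrically irreducible. It is tame, because wild inertia groups are pro-$p$ while the kernel of reduction is pro-$\ell$. If two lifts are twists of each other, then so are their reductions. Hence the same bound holds.
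\end{proof}

\subsection{Irreducible representations}

At a vertex of a $q$-tree, a representation of $\Pi$ may be reducible, and its constituents are determined by Lemma \ref{lemma count} only up to arbitrary twists. The point of the next proof is that irreducibility over $\Pi$ ties all these twists together.

\begin{lemma}\label{lemma key}
Let $\Pi$ be a profinite group such that $(\Pi,g^{r!})$ has a $q$-tree for every $g\in\Pi$. Let $V$ be an irreducible continuous representation of $\Pi$ of dimension $d\leq n$ over a coefficient field $\Lambda$. Then the image of $\Pi$ in $\GL(V)$ is finite, of order at most $q^{c_2}$.
\end{lemma}

\begin{proof}
Set $Q=q^{n!}$.

\emph{Step 1: extension of constants.} Fix $g\in\Pi$ and a $q$-tree for $(\Pi,g^{r!})$. Restrict each $\rho_w$ to the fundamental group over $\Ff_Q$ and raise the marked elements to the power $n!$. This gives a $Q$-tree for $(\Pi,h)$, where $h=g^{r!\,n!}$.

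We claim that, in this $Q$-tree, all composition factors of the representations $V\circ\rho_w$ are geometrically irreducible. Let $W$ be a composition factor over $\Ff_q$ and $\phi$ a lift of Frobenius. The restriction of $W$ to $\Delta=\Delta(S_w)$ is semisimple, and $\phi^{n!}$ stabilizes each of its at most $n$ isotypic components. As a representation of $\Delta\rtimes\phi^{n!\Zz}$, such a component has the form $W_0\otimes M$, where $W_0$ is irreducible on $\Delta$ and $\Delta$ acts trivially on $M$. Triangularizing $\phi^{n!}$ on $M$ gives a flag with geometrically irreducible quotients. It is stable under a dense subgroup of the fundamental group over $\Ff_Q$, hence under the whole group. This proves the claim. From now on, all fundamental groups are taken over $\Ff_Q$.

\emph{Step 2: a set of eigenvalues independent of $g$.} For each $S\subset\Pp^1(\Ff_Q)$ as in \S2.2, choose a set $\mathcal W(S)$ of representatives for the twist classes of Lemma \ref{lemma count}. Let $\Sigma\subset\Lambda^*$ consist of $1$ and of the following numbers and their inverses, for all $S$ and all $W,W'\in\mathcal W(S)$:

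(i) the eigenvalues on $W$ of the elements of $\Fr(S)$,

(ii) the eigenvalues of Frobenius on $H^i(\Delta(S),\Hom(W,W'))$ for $i=0,1$.

\noindent We claim that $|\Sigma|\leq Q^{c_3}$. There are at most $(Q+2)^{r+1}$ sets $S$, and the spaces in (ii) have dimension at most $rn^2$. For (i), take $\phi$ and $\tau$ as in \eqref{eq tame}. The eigenvalues of $\tau$ on $W$ are permuted by the $Q$-th power map, so $\tau^{M}$ is unipotent for $M=Q^{n!}-1$. The closed subgroup generated by $\tau^M$ is normal in the decomposition group, so it acts trivially on the semisimplification of the restriction of $W$ to that group. Hence the eigenvalues of $\phi\tau^a$ depend only on $a$ modulo $M$. Each $W$ thus contributes at most $(r+1)nM$ numbers to (i), which proves the claim.

Call $\alpha,\alpha'\in\Lambda^*$ \emph{linked} if $\alpha/\alpha'$ is a product of three elements of $\Sigma$. This relation is reflexive and symmetric.

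\emph{Step 3: extensions.} Let $W,W'\in\mathcal W(S)$. If there is a non-split extension of $W\otimes\chi_\lambda$ by $W'\otimes\chi_\mu$, then $\lambda/\mu\in\Sigma$. Indeed, suppose that $\lambda/\mu\notin\Sigma$. Then Frobenius does not have the eigenvalue $1$ on
$$H^i(\Delta(S),\Hom(W,W'))\otimes\chi_{\mu/\lambda}\qquad(i=0,1).$$
The case $i=1$ shows that the extension splits over $\Delta(S)$. The case $i=0$ shows that Frobenius has a fixed point on the affine space of such splittings. So the extension splits.

\emph{Step 4: propagation along the tree.} Let $\mathcal E$ be the set of eigenvalues on $V$ of all marked elements of the $Q$-tree. There are at most $r$ marked elements, so $|\mathcal E|\leq nr$. We claim that $\mathcal E$ is connected for the linking relation. Suppose instead that $\mathcal E=\mathcal E_1\sqcup\mathcal E_2$, where both parts are non-empty and no element of $\mathcal E_1$ is linked to an element of $\mathcal E_2$.

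Let $w$ be a vertex. By Step 1, each composition factor of $V\circ\rho_w$ has the form $W\otimes\chi_\lambda$ with $W\in\mathcal W(S_w)$. By (T2), the eigenvalues on this factor of the elements marked at $w$ all lie in $\lambda\Sigma$. They are pairwise linked, so they lie in a single $\mathcal E_i$. Call $i$ the type of the factor.

If $W\otimes\chi_\lambda$ and $W'\otimes\chi_\mu$ have different types, then $\lambda/\mu\notin\Sigma$, since otherwise their eigenvalues would be linked. By Step 3, there is no non-split extension between them, in either direction. Hence
$$V=V_1^w\oplus V_2^w$$
as a representation of $\pi(S_w)$, where all composition factors of $V_i^w$ have type $i$.

For any element marked at $w$, the space $V_i^w$ is the sum of its generalized eigenspaces for the eigenvalues in $\mathcal E_i$. Two adjacent vertices share a marked element. Therefore $V_i^w$ does not depend on $w$, and it is non-zero because $\mathcal E_i\neq\emptyset$. By (T1), it is stable under $\Pi$. This contradicts the irreducibility of $V$ and proves the claim.

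Consequently, the ratio of any two eigenvalues of $h$ on $V$ is a product of $3nr$ elements of $\Sigma$.

\emph{Step 5: conclusion.} By \eqref{eq tame} and (T1), the character $\det V$ has order dividing $Q-1$. If $\alpha$ is an eigenvalue of $h$, then $\alpha^d$ is the product of $\det(h)$ and $d$ ratios of eigenvalues of $h$. Since $h=g^{r!\,n!}$, the eigenvalues of $g$ lie in a set of at most $Q^{c_4}$ elements which does not depend on $g$. So the trace of $V$ takes at most $Q^{c_5}$ values on $\Pi$.

We finish with Burnside's argument. As $V$ is irreducible, there are $g_1,\dots,g_{d^2}\in\Pi$ whose images form a basis of $\mathrm{End}(V)$. The image of $g$ is determined by the traces of the $gg_i$. Hence the image of $\Pi$ has at most $Q^{c_5n^2}$ elements.
\end{proof}

The bound is polynomial in $q$. This allows us to let the prime depend on the group.

\begin{lemma}\label{lemma linear}
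There is a constant $B(n)$, depending only on $F$, $r$ and $n$, with the following property. If $G\in\Cc$ and $V$ is an irreducible representation of $G$ of dimension at most $n$, over an algebraically closed field of characteristic $0$ or $\ell>2n$, then the image of $G$ in $\GL(V)$ has order at most $B(n)$.
\end{lemma}

\begin{proof}
Replace $G$ by its image, which lies in $\Cc$. In characteristic $0$, set $\ell=2$. We may assume that $V$ is defined over $\overline{\Qq}_2$ or $\overline{\Ff}_\ell$ respectively. Let $p$ be the least prime not dividing $2\ell|G|$. The product of the primes smaller than $p$ is at most $2p|G|$. By Chebyshev's estimate, $p\leq c_0(1+\log|G|)$ for an absolute constant $c_0$. Apply Lemmas \ref{lemma tree} and \ref{lemma key} at a place above $p$. We get
$$|G|\leq \big(c_0(1+\log|G|)\big)^{c_2\, r!\,[F:\Qq]},$$
which bounds $|G|$.
\end{proof}

\subsection{End of the proof}

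\subsubsection{Part {\rm(1)} and cases {\rm(b)} and {\rm(c)}}

Let $G\in\Cc$ and let $N$ be normal of index at most $m$. By Frobenius reciprocity, each character $N\to\mathbb{C}^*$ occurs in an irreducible representation of $G$ of dimension at most $m$. So it has order at most $B(m)$. As $N$ is generated by $rm$ elements, $|N/[N,N]|\leq B(m)^{rm}$. This proves (1).

Applying (1) along the derived series bounds the order of a solvable normal subgroup of $G$ in terms of its index and its derived length. This settles (b). In case (c), Lemma \ref{lemma linear} shows that the kernel of the semisimplification (over an algebraic closure) has index at most $B(m)^m$. This kernel is unipotent, hence of derived length at most $m$. This settles (c).

\subsubsection{Case {\rm(a)}}

Let $\Cc_m$ be the class of groups in $\Cc$ of rank at most $m$. It is closed under quotients.

\emph{Step 1: if $G\in\Cc_m$ and $N$ is a minimal normal subgroup of index at most $i$, then $|N|$ is bounded in terms of $F,r,m,i$.} If $N$ is abelian, this is part (1). Otherwise $N\cong S^a$, with $S$ non-abelian simple and $a\leq i$, and we must bound $|S|$.

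The rank of an alternating group tends to infinity with its degree. The rank of a Sylow $\ell$-subgroup of a group of Lie type over $\Ff_{\ell^f}$ tends to infinity with the Lie rank and with $f$. By the classification, we may thus assume that $S$ is of Lie type over $\Ff_{\ell^f}$, with Lie rank and $f$ bounded in terms of $m$. The adjoint representation is then a non-trivial representation of $S$ over $\overline{\Ff}_\ell$ of dimension at most some $n_0=n_0(m)$.

If $\ell\leq 2in_0$, then $|S|$ is bounded. If $\ell>2in_0$, view this as a representation of $N$ and induce it to $G$. Since $N$ is perfect, it acts non-trivially on some composition factor. By minimality, it acts faithfully on that factor. Lemma \ref{lemma linear} gives $|N|\leq B(in_0)$.

\emph{Step 2: passage to a profinite group.} Suppose that $\Cc_m$ contains infinitely many isomorphism classes. By Step 1 and induction, it contains only finitely many groups of each chief length. A member of chief length $j+1$ has a quotient of chief length $j$. By K\H{o}nig's lemma, there is an infinite sequence of proper epimorphisms between members of $\Cc_m$. Its inverse limit $\Pi$ is an infinite profinite group of rank at most $m$, all of whose finite continuous quotients lie in $\Cc$. By part (1), every open normal subgroup of $\Pi$ has finite abelianization.

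A profinite group of finite rank has closed normal subgroups $P\subset N$ such that $N$ is open, $N/P$ is solvable and $P$ is pronilpotent \cite[Theorem 8.4.1]{Wil98}. In our case, all terms of the closed derived series of $N$ are open, so $P$ is open. Since $P$ has finite abelianization, it is the product of finitely many Sylow subgroups, and one of them, say $P_\ell$, is infinite. Replace $\Pi$ by its quotient by the other ones. Then $\Pi$ has an open pro-$\ell$ subgroup of finite rank, so it is an infinite compact $\ell$-adic analytic group \cite[Chapter 8]{DDMS99}. Its Lie algebra $\mathfrak g$ is non-zero. It is also perfect, since otherwise an open normal subgroup would have infinite abelianization.

\emph{Step 3: contradiction.} Choose an odd prime $p$ dividing neither $\ell$ nor $[\Pi:P_\ell]$. Lemma \ref{lemma tree} applies to $\Pi$ at a place above $p$. By Lemma \ref{lemma key}, the group $\Pi$ has finite image on each composition factor of $\mathfrak g\otimes\overline{\Qq}_\ell$. Hence an open subgroup acts unipotently on $\mathfrak g$, and $\mathrm{ad}(x)$ is nilpotent for all $x\in\mathfrak g$. By Engel's theorem, $\mathfrak g$ is nilpotent. This is impossible for a non-zero perfect Lie algebra. \qed

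\section{A variant over a fixed number field}

Proposition \ref{prop unram} involves only completions of $F$ itself. It therefore gives results with no extension of the base field.

\subsection{Statement of Theorem \ref{thm fixed}}

\begin{theorem}\label{thm fixed}
Let $F$ be a number field and $r,m\geq1$. The following statements hold for all but finitely many finite groups $G$ satisfying one of the conditions {\rm(a)}, {\rm(b)}, {\rm(c)} of Proposition {\rm\ref{prop unram}}.

\noindent{\rm(1)} There exist an odd place $v$ of $F$ and $g\in G$ such that no homomorphism $\Gamma_F\to G$ which is unramified at $v$, with Frobenius conjugate to $g$, is $r$-liftable.

\noindent{\rm(2)} Some homomorphism $\Gamma_F\to G$ with cyclic image is not $r$-liftable.

\noindent{\rm(3)} If $G$ is solvable, the conclusion of Theorem {\rm\ref{thm main}} holds with $F'=F$.
\end{theorem}

Part (3) relies on the following result: for $G$ solvable, the image of $H^1(F,G)$ is dense in the subset of $\prod_w H^1(F_w,G)$ which is orthogonal to the unramified Brauer group of $\mathrm{SL}_N/G$. This is due to Harpaz and Wittenberg \cite{HW20} for supersolvable groups, and to Demeio in general, in the preprint \cite[Corollary 1.3]{Dem26}. It is used nowhere else in this paper.

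\subsection{Proof of Theorem \ref{thm fixed}}

By Proposition \ref{prop unram}, we may assume that $G\notin\Cc$. Then (1) follows by restriction to $F_v$.

Let $u$ be an odd place and $\psi:\Gamma_{F_u}\to G$ an unramified homomorphism. Consider the family of local homomorphisms which is $\psi$ at $u$ and trivial elsewhere. It is trivial above $2$. So, by the Grunwald--Wang theorem \cite[Chapter X]{AT09}, it agrees on any given finite set of places with a homomorphism from $\Gamma_F$ to the cyclic group $\psi(\Gamma_{F_u})$. Taking $u=v$ gives (2).

For (3), normalize the unramified Brauer classes so that they vanish at the trivial torsor. The family above is a limit of global classes. By reciprocity and continuity, every normalized Brauer class vanishes at $\psi$. It follows that any family which is unramified at finitely many odd places, and trivial elsewhere, is orthogonal to the unramified Brauer group.

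Given a finite Galois extension $M/F$, prescribe the Frobenius $g$ at $v$. Prescribe also each conjugacy class of $G$ as the Frobenius class at a further odd place which splits completely in $M$. By the result quoted above, some homomorphism $\Gamma_F\to G$ satisfies these conditions. The image of $\Gamma_M$ meets every conjugacy class of $G$, so it equals $G$. We thus get an extension of $F$ with group $G$, linearly disjoint from $M$, to which (1) applies. Iterating this construction proves (3). \qed

\subsection{Concluding remarks}

Let $\ell$ be a prime dividing the order of a finite group $G_0$, and let $(G_j)_j$ be the characteristic quotients of its universal $\ell$-Frattini cover. Fried's modular tower program \cite{Fri95} predicts that, for large $j$, the group $G_j$ has no $F$-regular realization with at most $r$ branch points. The abelianizations of the kernels of $G_j\to G_0$ have unbounded order. Part (1) of Proposition \ref{prop unram} therefore gives an unconditional weak form of this prediction: parts (1) and (2) of Theorem \ref{thm fixed} hold for $G_j$ when $j$ is large.

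For groups of large rank, our proof uses local fields of large degree. We do not know whether one can take $F'=F$ in Theorem \ref{thm main} in general, even for the symmetric groups over $\Qq$.

\begin{thebibliography}{DKLN21}

\bibitem[AT09]{AT09} E. Artin and J. Tate, \emph{Class field theory}, AMS Chelsea, 2009.

\bibitem[Bec94]{Bec94} S. Beckmann, Is every extension of $\Qq$ the specialization of a branched covering?, \emph{J. Algebra} 164 (1994).

\bibitem[BHKT19]{BHKT19} G. B\"ockle, M. Harris, C. Khare and J. Thorne, $\hat G$-local systems on smooth projective curves are potentially automorphic, \emph{Acta Math.} 223 (2019).

\bibitem[Bla99]{Bla99} E. Black, Deformations of dihedral $2$-group extensions of fields, \emph{Trans. Amer. Math. Soc.} 351 (1999).

\bibitem[BW17]{BW17} I. Bouw and S. Wewers, Computing $L$-functions and semistable reduction of superelliptic curves, \emph{Glasg. Math. J.} 59 (2017).

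\bibitem[CaTa09]{CaTa09} A. Cadoret and A. Tamagawa, Stratification of Hurwitz spaces by closed modular subvarieties, \emph{Pure Appl. Math. Q.} 5 (2009).

\bibitem[CT00]{CT00} J.-L. Colliot-Th\'el\`ene, Rational connectedness and Galois covers of the projective line, \emph{Ann. of Math.} 151 (2000).

\bibitem[DDMS99]{DDMS99} J. Dixon, M. du Sautoy, A. Mann and D. Segal, \emph{Analytic pro-$p$ groups}, 2nd ed., Cambridge Univ. Press, 1999.

\bibitem[D\`eb99]{Deb99} P. D\`ebes, Galois covers with prescribed fibers: the Beckmann--Black problem, \emph{Ann. Scuola Norm. Sup. Pisa} 28 (1999).

\bibitem[D\`eb18]{Deb18} P. D\`ebes, Groups with no parametric Galois realizations, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 51 (2018).

\bibitem[Dem26]{Dem26} J. Demeio, Solvable descent and the Grunwald problem for solvable groups, preprint, arXiv:2604.18099.

\bibitem[dJ01]{dJ01} A. J. de Jong, A conjecture on arithmetic fundamental groups, \emph{Israel J. Math.} 121 (2001).

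\bibitem[DKLN21]{DKLN21} P. D\`ebes, J. K\"onig, F. Legrand and D. Neftin, Rational pullbacks of Galois covers, \emph{Math. Z.} 299 (2021).

\bibitem[EK12]{EK12} H. Esnault and M. Kerz, A finiteness theorem for Galois representations of function fields over finite fields (after Deligne), \emph{Acta Math. Vietnam.} 37 (2012).

\bibitem[Fri95]{Fri95} M. Fried, Introduction to modular towers, in \emph{Recent developments in the inverse Galois problem}, Contemp. Math. 186, 1995.

\bibitem[FV91]{FV91} M. Fried and H. V\"olklein, The inverse Galois problem and rational points on moduli spaces, \emph{Math. Ann.} 290 (1991).

\bibitem[Gai07]{Gai07} D. Gaitsgory, On de Jong's conjecture, \emph{Israel J. Math.} 157 (2007).

\bibitem[Gur89]{Gur89} R. Guralnick, On the number of generators of a finite group, \emph{Arch. Math.} 53 (1989).

\bibitem[Har74]{Har74} G. Harder, Chevalley groups over function fields and automorphic forms, \emph{Ann. of Math.} 100 (1974).

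\bibitem[HW20]{HW20} Y. Harpaz and O. Wittenberg, Z\'ero-cycles sur les espaces homog\`enes et probl\`eme de Galois inverse, \emph{J. Amer. Math. Soc.} 33 (2020).

\bibitem[JPSS81]{JPSS81} H. Jacquet, I. Piatetski-Shapiro and J. Shalika, Conducteur des repr\'esentations du groupe lin\'eaire, \emph{Math. Ann.} 256 (1981).

\bibitem[KL18]{KL18} J. K\"onig and F. Legrand, Non-parametric sets of regular realizations over number fields, \emph{J. Algebra} 497 (2018).

\bibitem[KLN19]{KLN19} J. K\"onig, F. Legrand and D. Neftin, On the local behavior of specializations of function field extensions, \emph{Int. Math. Res. Not.} (2019).

\bibitem[Laf02]{Laf02} L. Lafforgue, Chtoucas de Drinfeld et correspondance de Langlands, \emph{Invent. Math.} 147 (2002).

\bibitem[Leg16]{Leg16} F. Legrand, On parametric extensions over number fields, arXiv:1602.06706.

\bibitem[Luc89]{Luc89} A. Lucchini, A bound on the number of generators of a finite group, \emph{Arch. Math.} 53 (1989).

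\bibitem[NSW08]{NSW08} J. Neukirch, A. Schmidt and K. Wingberg, \emph{Cohomology of number fields}, 2nd ed., Springer, 2008.

\bibitem[Oes82]{Oes82} J. Oesterl\'e, R\'eduction modulo $p^n$ des sous-ensembles analytiques ferm\'es de $\Zz_p^N$, \emph{Invent. Math.} 66 (1982).

\bibitem[Ser92]{Ser92} J.-P. Serre, \emph{Topics in Galois theory}, Jones and Bartlett, 1992.

\bibitem[SGA1]{SGA1} A. Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem[Wil98]{Wil98} J. S. Wilson, \emph{Profinite groups}, Oxford Univ. Press, 1998.

\end{thebibliography}

\end{document}
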